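# Relief and the Range of Scaling Laws for River Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling exponents of river networks are shown to fill an explicit region once relief is included. We consider statistically homogeneous networks with Hack exponent $h$, channel dimension $d$ and slope–area exponent $\theta>0$. We first obtain the planform scaling relations of Dodds and Rothman without Tokunaga's law, Horton's laws or uniform drainage density. We then prove that relief imposes one more law, $h\le(1+\theta)d/(1+d)$. Finally, we show that there are no others: every triple satisfying this inequality and $1\le d\le 2h<2$ belongs to a steepest-descent landscape. When the inequality is strict, the channels can be made an exact steady state of stream-power erosion. Steady erosion therefore bounds Hack's exponent but does not select it.

## I. Introduction

A river network is usually studied as a drawing on a map, yet it has to lie on a surface. Two streams on opposite sides of a divide may travel very different routes to their confluence, and both must lose the same height on the way. It is natural to ask what this requirement does to the scaling laws of the drawing.

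Dodds and Rothman [1] organized the planform laws [2–5] around three assumptions: structural self-similarity, self-affine channels and uniform drainage density. They expressed every exponent through two, which may be taken to be Hack's exponent $h$ and the channel dimension $d$. These later served as labels for universality classes [6], and the theory of self-similar trees has since been made rigorous [7]. Three matters are left open by this approach. The relations are derived from a particular branching structure. The independence of $h$ and $d$ rests on no further relation having been found. And relief is absent, as Ref. [1] itself stresses.

Our aim is to settle all three. The central result is a necessary and sufficient condition for a set of exponents to belong to a landscape.

We begin with definitions and assumptions, and then derive the planform relations from homogeneity. We next prove the inequality imposed by relief. Two further sections construct landscapes for all permitted exponents and turn them into exact steady states. Earlier work is discussed where it is used.

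## II. Network quantities and scaling laws

### A. Networks and landscapes

In a *network*, each site $v$ of $\mathbb Z^2$ drains to one of its four neighbors, its receiver $p(v)$. We call $v$ a donor of $p(v)$, and $v,p(v),p(p(v)),\dots$ the flow path of $v$. There are no loops. The basin $B(v)$ consists of the sites whose flow paths contain $v$, and it is assumed finite.

The area $a$ is the number of sites in the basin. The main stream is a longest flow path ending at the outlet, and $l$ is its number of sites. The length $L$ is one plus the Euclidean diameter of the basin. The width $L_\perp$ is one plus the width of the narrowest strip containing it. Langbein's quantity $\Lambda$ is the sum of the along-stream distances from all sites of the basin to the outlet, and $\lambda=\Lambda/a$.

A *landscape* is a network with heights $z$ such that $p(v)$ is a lowest neighbor of $v$ and the slope $S(v)=z(v)-z(p(v))$ is positive.

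All networks and landscapes are random and *homogeneous*: the joint law of the receivers and height differences is invariant under lattice translations. No independence is assumed. Quantities without an argument are evaluated at the origin, and $c,C$ denote positive constants.

### B. The meaning of a scaling law

An event depending on a scale $s$ is *rare* if its probability is $O(s^{-q})$ for every $q$. We write $Q\approx a^\alpha$ if, for every $\epsilon>0$, the event

$$a\ge s\quad\text{and}\quad Q\notin[a^{\alpha-\epsilon},a^{\alpha+\epsilon}]$$

is rare. Individual basins may thus fluctuate freely, provided that deviations by a power of their size are very unlikely.

A union of polynomially many translates of a rare event is rare. We may therefore apply such laws simultaneously to all basins and paths larger than a fixed positive power of $s$ that lie within a polynomial distance of the origin. We do so without further comment.

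The distribution exponents are defined by

$$P(a\ge s)=s^{1-\tau+o(1)},\qquad P(l\ge n)=n^{1-\gamma+o(1)}.$$

### C. Counting upstream and downstream

Suppose that sites send nonnegative masses to one another by a rule that commutes with translations. By homogeneity, the mean mass sent by the origin equals the mean mass it receives. This is the mass transport principle [8].

Mark some sites by such a rule, and let every site send unit mass to each marked site on its flow path. Then

$$E[a;\ \text{origin marked}]=E[\text{number of marked sites on the flow path of the origin}].\tag{1}$$

## III. Assumptions

### A. Planform

**Assumption 1 (Hack's law).** $l\approx a^h$, with $0<h<1$.

**Assumption 2 (self-affine channels).** For every $\epsilon>0$, it is rare in $n$ that the first $n$ steps of the flow path of the origin have diameter outside $[n^{1/d-\epsilon},n^{1/d+\epsilon}]$.

Let $F(s,s')$ be the probability that the flow path of the origin contains a site with $s\le a\le s'$.

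**Assumption 3 (no missing scales).** There is a $c_0>0$ such that, for every $\epsilon>0$, we have $F(s,s^{1+\epsilon})\ge c_0$ for all large $s$.

**Assumption 4 (basin shape).** $L L_\perp\approx a$.

Assumptions 2 and 4 are both used in Ref. [1], the latter in the discussion of basin widths. Assumptions 1 and 3 replace structural self-similarity and uniform drainage density. They follow from those hypotheses when, as in Ref. [1], a basin of given order is assigned the mean length and area for that order. Hack's law is then derived there, and the basins of each order cover a fraction of the land that tends to a positive constant. Unlike Tokunaga's law, Assumptions 1 and 3 prescribe no branching ratios.

### B. Relief

**Assumption 5 (Flint's law).** $S\approx a^{-\theta}$ with $\theta>0$, and height differences between neighboring sites have finite moments of all orders.

The first part is the empirical slope–area law [9], with the concavity $\theta$ typically between 0.35 and 0.6 [10]. The second part excludes cliffs whose height grows as a power of basin size.

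### C. The principal result

*A homogeneous landscape satisfying Assumptions 1–5 with exponents $(h,d,\theta)$ exists if and only if*

$$1\le d\le 2h<2\qquad\text{and}\qquad h\le\frac{(1+\theta)\,d}{1+d}.\tag{2}$$

*If the last inequality is strict, the landscape can be chosen to have bounded slopes and to satisfy*

$$S(v)=a(v)^{-\theta}\quad\text{exactly, whenever }a(v)>a_c,\tag{3}$$

*for a constant $a_c$. The laws in Assumptions 1, 2, 4 and 5 then hold at every site up to bounded factors.*

Necessity is proved in Sections IV and V, and sufficiency in Sections VI and VII.

## IV. The planform relations do not need Horton's laws

The relations in this section are familiar. They have been obtained from finite-size scaling hypotheses [11–13] and from self-similar branching [1,7]. Mass transport has also been used to bound the tail of $l$ in homogeneous forests and to relate it to notions of dimension [14,15], and we borrow that way of counting. Our purpose is to show how little the relations require.

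### A. Distributions of length and area

We show that Assumptions 1 and 3 imply

$$\tau=2-h,\qquad \gamma=1/h.\tag{4}$$

Let $q_n=P(l=n)$. Every site with $l=n+1$ has a donor with $l=n$, so mass transport gives $q_{n+1}\le q_n$.

A flow path contains at most one site with $l=n$, so $E[a;\,l=n]\le1$ by Eq. (1). If $l=n$ then $a\ge n$, and outside a rare event Hack's law improves this to $a\ge n^{1/(h+\epsilon)}$. Hence

$$q_n\le n^{-1/h+o(1)}.\tag{5}$$

For the reverse bound, call $v$ an *exit* of the window $[s,s']$ if $s\le a(v)\le s'<a(p(v))$. A flow path that meets the window contains exactly one exit. Equation (1) then gives $F(s,s')\le s'P(\text{exit})$.

Put $n=\lfloor s^{h-\epsilon}\rfloor$. Outside a rare event an exit has $l\ge n$, so its basin contains a site with $l=n$. Distinct exits have disjoint basins. Mass transport therefore gives

$$F(s,s')\le s'\,[\,q_n+O(s^{-q})\,]\quad\text{for every }q.\tag{6}$$

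Take $s'=s^{1+\epsilon}$ and use Assumption 3. Since $\epsilon$ is arbitrary, equality holds in Eq. (5). Summing over $n$ gives $P(l\ge n)=n^{1-1/h+o(1)}$. Up to rare events, $P(a\ge s)$ lies between $P(l\ge s^{h+\epsilon})$ and $P(l\ge s^{h-\epsilon})$. This proves Eq. (4).

Even without Assumption 3, the exponents can take no other values. Every flow path meets infinitely many windows $[2^j,2^{j+1}]$, so $\sum_jF(2^j,2^{j+1})=\infty$. Thus $F(2^j,2^{j+1})\ge j^{-2}$ infinitely often, and Eq. (6) gives equality in Eq. (5) along a subsequence. Since $P(l\ge n/2)\ge nq_n/2$, Eq. (4) holds whenever $\tau$ and $\gamma$ exist.

### B. Basin dimensions and Langbein's law

Assumption 2 applied to the main stream gives $L\ge l^{1/d-\epsilon}$. Every site of a basin reaches the outlet within $l$ steps, so also $L\le 2l^{1/d+\epsilon}+1$. Therefore

$$L\approx a^{1/D},\qquad D=d/h.\tag{7}$$

Assumption 4 now gives $L_\perp\approx a^{1-1/D}$, so the width exponent is $H=D-1$.

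A path of $n$ steps has diameter at most $n$, and $a\le CL^2$. Large basins are not rare, by Eq. (4). It follows that $d\ge1$ and $D\le2$, which is the first part of Eq. (2).

Clearly $\Lambda\le al$. The site halfway up the main stream has a main stream of length at least $l/2$, and hence area at least $a^{1-O(\epsilon)}$. All of this area lies at least $\lfloor l/2\rfloor$ steps from the outlet. Thus $\Lambda\approx a^{1+h}$ and $\lambda\approx a^h$. In the notation of Ref. [1], $\beta=1+h$ and $\varphi=d$.

### C. The area ratio always equals the bifurcation ratio

The identity $R_a=R_n$ of Ref. [1] needs only homogeneity. Give sources order one. Any other site takes the largest order among its donors, increased by one if that order occurs at least twice.

Orders are unbounded along every flow path. Otherwise some stream of constant order would be infinite. Its sites could each send unit mass to its first site, which contradicts mass transport.

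Let $n_\omega$ be the density of outlets of streams of order $\omega$, and let $\bar a_\omega$ be their mean area. By Eq. (1), $n_\omega\bar a_\omega$ is the probability that the flow path of the origin meets order $\omega$. These numbers are at most one and have infinite sum, so they can neither grow nor decay exponentially. If $n_\omega^{1/\omega}\to1/R_n$ and $\bar a_\omega^{1/\omega}\to R_a$, then $R_a=R_n$.

## V. Relief bounds Hack's exponent

We now prove that Assumptions 1–5 imply

$$h-\theta\le1-1/D,\tag{8}$$

which is the last inequality of Eq. (2). The left side is the exponent of the drop along a main stream, and the right side is that of basin width.

The idea is that a tributary in a narrow basin must run beside a larger, gentler stream. The height difference that builds up between them has to be made up across the width of the basin.

### A. Two scales on one flow path

Let $N=\lceil2/c_0\rceil$. Fix $0<\delta<1$ and then a much smaller $\epsilon$. Constants in $O(\epsilon)$ do not depend on $\delta$ or $s$.

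Consider the windows $[s_i,s_i^{1+\epsilon}]$ with $s_i=s^{1+i\delta}$, for $i=1,\dots,N$. For large $s$, the flow path of the origin meets at least two of them on average. It therefore meets two or more with probability at least $1/N$, and some fixed pair with probability at least $N^{-3}$.

Let $\sigma<\Sigma$ be the lower ends of this pair, and set $T=\sigma s^{\delta/2}$. Then

$$Ts^{\delta/2}\le\Sigma\le\sigma s^{N\delta}.$$

Call an exit $v$ of the upper window *regular* if, within distance $2\Sigma^{1+\epsilon}$ of $v$, the scaling laws hold as described in Section II B and neighboring heights differ by at most $s^\epsilon$. By Eq. (1), it is rare that the origin drains through an irregular exit.

### B. The tributary lies beside a larger stream

For regular $v$, the basin $B(v)$ lies in a strip of width

$$w=\Sigma^{1-1/D}s^{O(\epsilon)}\ge1.$$

Let $\xi$ be the coordinate along this strip. The sites of $B(v)$ with area at least $T$ form a connected tree $\mathcal T$. Let $I$ be the smallest interval containing $\xi(\mathcal T)$.

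Every sub-basin of area less than $T$ has diameter at most $\rho=T^{1/D}s^{O(\epsilon)}$. Every site of $B(v)$ is therefore within $\rho+1$ of $\mathcal T$.

Call a site of $B(v)$ *terminal* unless its coordinate lies in $I$ at distance more than $\rho$ from both ends. Terminal sites are confined to two rectangles of size $(2\rho+1)\times w$. Their number is at most

$$C\rho w\le a(v)\,s^{-\delta/(2D)+O(\epsilon)}.$$

Let each terminal site send unit mass to $v$. Since $E[a;\text{exit}]\le1$, the probability that the origin is terminal is at most $s^{-\delta/(2D)+O(\epsilon)}$, which tends to zero.

For large $s$ there is thus a realization in which the origin drains first through a site $u$ of the lower window and then through a regular exit $v$, and is not terminal. The basin $B(u)$ contains the origin and has area less than $T$. Hence $\xi(B(u))\subset I$.

### C. Comparing the drops

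Let $x$ be the site halfway up the main stream of $u$. The path from $x$ to $u$ has at least $\sigma^hs^{-O(\epsilon)}$ steps. Its sites have areas between $\sigma^hs^{-O(\epsilon)}$ and $\sigma^{1+\epsilon}$, so Flint's law applies to them. With Eq. (7) we obtain

$$z(x)-z(u)\ge\sigma^{h-\theta}s^{-O(\epsilon)},\qquad |x-u|\le\sigma^{1/D}s^{O(\epsilon)}.\tag{9}$$

We claim that

$$\sigma^{h-\theta}\le w\,s^{O(\epsilon)}.\tag{10}$$

If $w\ge\sigma^{1/D}$, this follows from Eq. (9) and the bound on neighboring heights.

Suppose that $w<\sigma^{1/D}$. Since $\mathcal T$ spans $I$, it contains a simple path that crosses the slab between $\xi(x)$ and $\xi(u)$ while staying within unit distance of it. Call its ends $x'$ and $u'$. They are within $w+1$ of $x$ and $u$ respectively, and the path has diameter at most $\sigma^{1/D}s^{O(\epsilon)}$.

A simple path in the tree is a union of at most two flow paths. By Assumption 2 it has at most $\sigma^{d/D}s^{O(\epsilon)}=\sigma^hs^{O(\epsilon)}$ steps. Each step has slope at most $T^{-\theta}s^{O(\epsilon)}$. Going from $x$ to $u$ by way of $x'$ and $u'$ gives

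$$z(x)-z(u)\le\sigma^{h-\theta}s^{-\theta\delta/2+O(\epsilon)}+w\,s^{O(\epsilon)}.$$

Because $\theta>0$ and $\epsilon\ll\theta\delta$, the first term is less than half the lower bound in Eq. (9). This proves Eq. (10).

Finally, $w\le\sigma^{1-1/D}s^{N\delta+O(\epsilon)}$ and $\sigma\ge s$. Letting $s\to\infty$, then $\epsilon\to0$, and then $\delta\to0$ gives Eq. (8).

## VI. There are no further relations

Several treatments allow either fractal channels with $D=2$ or elongated basins with $d=1$, leaving one free exponent in each case [13,16]. Dodds and Rothman objected to this division on empirical grounds. We now construct networks for all exponents satisfying Eq. (2), including those with both $d>1$ and $D<2$.

The heights in this section decrease along flow paths and differ by at most one between neighbors. Steepest descent is arranged in Section VII.

### A. Refining a network

Choose odd integers $m_j,n_j,k_j$ and positive numbers $\mu_j$, with $\mu_0=1$, such that

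$$m_*\le m_j\le n_j\le k_j\le\frac{m_jn_j}{100},\qquad \mu_j\le\frac{m_j\,\mu_{j-1}}{50}.\tag{11}$$

Here $m_*$ is a large absolute constant. Let $X_j,Y_j,K_j$ be the products of the first $j$ terms of the three integer sequences, and let $A_j=X_jY_j$.

Tile the lattice with nested rectangles of width $X_j$ and length $Y_j$, called $j$-cells. At level $j$, every $j$-cell has a height and a link to a lower adjacent $j$-cell. Heights of adjacent $j$-cells differ by at most $\mu_j$.

We start at a high level $J$, where every cell drains to the cell below it with drop $\mu_J$. These links have *generation* $J$.

To pass from level $j$ to level $j-1$, drop the subscripts on $m,n,k$ and work on the lattice of $(j-1)$-cells with the norm

$$\|(x_1,x_2)\|=|x_1|/m+|x_2|/n.$$

**Redrawing the links.** Each link becomes a path of exactly $k$ steps between the centers of its two cells.

For a horizontal link, add rectangular teeth of unit width to the middle third of the straight segment. There is room for at least $m/8$ teeth. A tooth of height $t$ adds $2t$ steps, and $k-m$ is even. Making the teeth as equal as possible, we need heights of at most $5k/m\le n/20$. Vertical links are treated in the same way, with horizontal teeth of length at most $5k/n\le m/20$.

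The drop of a link is shared equally among its $k$ steps, which inherit its generation. Let $\Gamma$ be the union of the paths. We claim that

$$|z(t)-z(t')|\le22\mu_j\|t-t'\|\qquad(t,t'\in\Gamma).\tag{12}$$

There are three cases.

1. Two points of one horizontal link are $|\Delta x_2|$ steps apart if they share a column. Otherwise they are at most $|\Delta x_1|+(|\Delta x_1|+1)5k/m$ steps apart. Both numbers are at most $11k\|t-t'\|$, and vertical links are similar. On a single link, Eq. (12) therefore holds with constant 11.

2. Suppose that two links share an end $o$. In normalized coordinates each lies in a cone of slope $3/20$ about its own direction from $o$. Hence $\|t-o\|+\|t'-o\|\le2\|t-t'\|$, and case 1 gives the constant 22.

3. If the links share no end, then $\|t-t'\|\ge0.9$. Each point is within $0.55$ of an end of its link. Passing through these ends gives $|z(t)-z(t')|\le\mu_j(\|t-t'\|+3.1)$, which suffices.

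**Adding tributaries.** Put $\nu=m\mu_{j-1}$. By Eq. (11), the constant in Eq. (12) is less than $\nu/2$. We extend the heights by McShane's formula [17],

$$z(v)=\min_{t\in\Gamma}\,\bigl[z(t)+\nu\|v-t\|\bigr].\tag{13}$$

The minimum is attained, the heights on $\Gamma$ are unchanged, and the extension has Lipschitz constant $\nu$. Adjacent heights thus differ by at most $\mu_{j-1}$, as required.

For $v\notin\Gamma$, choose a minimizing $t$ and link $v$ to a neighbor closer to $t$. Ties are broken by a fixed rule that commutes with translations. The drop of this link is exactly $\nu$ times its norm, so it is $\mu_{j-1}$ or $\mu_{j-1}m/n$. These new links have generation $j-1$.

We need three properties of the refinement.

(a) *For any $t_0\in\Gamma$, the flow path from $v$ reaches $\Gamma$ within normalized length $3\|v-t_0\|$.*

Follow new links for a length $\ell$ to a point $v'$. Let $t$ be a minimizer for $v'$, and put $\ell'=\ell+\|v'-t\|$. Then $z(t)+\nu\ell'=z(v)\le z(t_0)+\nu\|v-t_0\|$. Equation (12) gives

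$$\ell'\le\|v-t_0\|+\tfrac12\|t-t_0\|\le\|v-t_0\|+\tfrac12\bigl(\ell'+\|v-t_0\|\bigr),$$

which proves (a). Taking $t_0$ to be the nearest center, we see that the length is at most 3. The path therefore has at most $3n$ links.

(b) *Every center $o$ has a donor.*

This is clear if its $j$-cell has a donor. Otherwise, let $v$ be the neighbor of $o$ opposite to the outgoing link. By the bound just proved, any minimizer $t$ for $v$ lies within $4/m$ of $o$, and hence on the straight initial part of that link. There $\|v-t\|=\|v-o\|+\|o-t\|$, so Eq. (12) makes $o$ the unique minimizer. Thus $v$ drains to $o$.

(c) *Every link collects a fixed fraction of a cell.*

Take a point $g$ on its straight initial part, as near as possible to distance $1/6$ from its start. All points of $\Gamma$ within $1/7$ of $g$ are interior to this link. By (a), every $(j-1)$-cell within $1/30$ of $g$ first meets $\Gamma$ on this link.

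### B. Scaling of the resulting network

Refine down to level zero. A link of level $j$ becomes a lattice path of $K_j$ steps, which we call its *trace*. A site has the generation of its outgoing link, and generations never decrease downstream. Constants in this subsection are absolute.

Summing the displacements made in successive refinements shows that a trace of level $j$ stays within $C$ $j$-cells of its ends. By (a), the part of a flow path in generation $i'$ has at most $3n_{i'+1}K_{i'}\le3K_{i'+1}$ steps and stays within $C$ cells of level $i'+1$. Summing over $i'<i$ gives the following.

(d) *The part of a flow path in generations below $i$ has at most $CK_i$ steps and stays within $C$ $i$-cells of its start.*

Apply (d) with $i=j-1$ and combine it with (c). If $m_*$ is large enough, every lattice site within normalized distance $1/60$ of $g$ first meets the level-$j$ traces on the link containing $g$. Each link of level $j\ge1$ thus collects at least $cA_j$ sites, and these sets are disjoint for different links.

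Now take a site of generation $i$, with $2\le i<J$. Its basin contains only generations up to $i$, so (d) confines it to a rectangle of size $CX_{i+1}\times CY_{i+1}$. By (b), the basin also contains a whole trace of level $i-1$. Therefore

$$cA_{i-1}\le a\le CA_{i+1},\qquad K_{i-1}\le l\le CK_{i+1},\tag{14}$$

$$L\le CY_{i+1},\qquad L_\perp\le CX_{i+1},\qquad \frac{\mu_i}{n_{i+1}K_i}\le S\le\frac{\mu_i}{K_i}.\tag{15}$$

The upper bounds and the bounds on $S$ hold for $i=0,1$ as well.

Next consider flow paths. A path of at most $K_j$ steps consists of a part covered by (d) and a part meeting at most two traces of level $j$. Its diameter is at most $CY_j$.

Conversely, a path of more than $(C+2)K_j$ steps contains a whole trace of level $j$. Its diameter is at least $Y_{j-1}$ if that link is vertical or has a tooth. The remaining case, $k_j=m_j$, will occur only when $X_j=Y_j$, and then the same bound holds.

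At least 99% of the links at level $i<J$ have generation $i$, since $k_{i+1}\le m_{i+1}n_{i+1}/100$. A fraction at least $c$ of all lattice sites therefore drain through generation $i$, for each $1\le i<J$.

The receivers and height differences are periodic, and a uniform random shift makes them homogeneous. Receivers, height differences and generations in $\{0,1,\dots,\infty\}$ take values in a compact space, so we may let $J\to\infty$ along a subsequence. The density of generations $i$ and above is $K_i/A_i\le100^{-i}$. In the limit, every generation is finite and so is every basin. All the estimates above concern bounded neighborhoods and pass to the limit.

### C. Choosing the exponents

Let $(h,d,\theta)$ satisfy Eq. (2), and put $D=d/h$. Then $1\le d<D\le2$ and $d-\theta D\le D-1$.

Suppose first that the last inequality is strict. Fix a large $b$. Obtain $m_j,n_j,k_j$ by rounding $b^{D-1},b,b^d$ to adjacent odd integers. Round up or down so that each running product stays within a factor of two of its target. Take $m_j=n_j$ if $D=2$, and $k_j=n_j$ if $d=1$. Set $\mu_j=K_jA_j^{-\theta}$.

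Up to factors that tend to one as $b\to\infty$,

$$\frac{k_j}{m_jn_j}=b^{\,d-D},\qquad \frac{\mu_j}{m_j\mu_{j-1}}=b^{\,d-\theta D-(D-1)}.$$

Both are small, so Eq. (11) holds.

Equations (14) and (15), the bounds on path diameters, and the general inequality $a\le CLL_\perp$ now give Assumptions 1, 2, 4 and 5 at every site, up to bounded factors. For large $s$, every window $[s,s^{1+\epsilon}]$ contains the range of areas of a whole generation. This gives Assumption 3.

In the case of equality, replace $b$ at level $j$ by $b+j$, and set $\mu_j=200^{-j}K_jA_j^{-\theta}$. Equation (11) again holds for large $b$. Now $A_{j+1}=A_j^{1+o(1)}$ and $200^j=A_j^{o(1)}$. The same estimates give all five assumptions, with errors smaller than any power.

## VII. Exact steady states of erosion

The stream-power model of channel incision [10] may be written as $\partial_tz=1-(a^\theta S)^\eta$, with $\eta>0$. Its channels are steady precisely when $S=a^{-\theta}$.

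Networks of least energy dissipation are known to be such steady states, and their energy is known up to constant factors [18,19]. A continuum version of the associated landscape is studied in Ref. [20]. Simulations find other steady states with different exponents [21,22]. We know of no earlier determination of the range of those exponents.

Take a network from the strict case of Section VI C. Denote its heights by $y$ and its areas by $a_0$. Neighboring heights differ by at most one, and

$$c_1a_0(v)^{-\theta}\le y(v)-y(p(v))\le C_1a_0(v)^{-\theta}.\tag{16}$$

We remove the factors $c_1$ and $C_1$ by adjusting channel lengths on a bounded scale.

### A. Channels and hillslopes

Replace each site by an $M\times M$ block, with $M$ odd. Join the center of block $v$ to that of block $p(v)$ by a channel of one of two kinds.

- A *short* channel is straight and has $M$ steps.
- A *long* channel has $M'\ge4^\theta(C_1/c_1)M$ steps. It has teeth of width two, spaced two apart. They lie in block $v$, at distances between 3 and $M/4$ along the link, and have heights between 2 and $M/4$.

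Such teeth provide a length of order $M^2$, so a long channel exists for large $M$. Two channel sites are adjacent only if they are consecutive.

All other sites are hillslope. Call the outer ring of a block its rim and the rest its interior. For an interior site, let $\Delta$ be the lattice distance to the interior channel sites of the same block. Hillslopes drain as follows.

- An interior site with $\Delta\ge2$ drains to a neighbor with smaller $\Delta$.
- An interior site with $\Delta=1$ drains to the adjacent channel site farthest downstream.
- A rim site other than a corner drains to an adjacent channel site if there is one, and otherwise to its interior neighbor.
- A corner drains to an adjacent rim site of its own block.

The second rule is ambiguous only for sites diagonal to the center and lying between two incoming channels. Assign these sites so as to maximize the sum of the squared areas at the last sites of the incoming channels. Each then drains to the channel with strictly larger area, since otherwise moving it would increase the sum.

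Every hillslope site drains to a channel within its own block. Consequently every site with area greater than $a_c=M^2$ is a channel site.

### B. Tuning the channel heights

Give every channel site the exact slope $a^{-\theta}$, where $a$ is its area in the new network. If $a_0(v)\ge2$, all areas along the channel from center $v$ to center $p(v)$ lie between $M^2a_0(v)/2$ and $2M^2a_0(v)$. This holds for every choice of short and long channels.

Put $\kappa=2^\theta M^{1-2\theta}/c_1$. By Eq. (16), for these links,

$$\text{drop if short}\ \le\ \kappa\,[y(v)-y(p(v))]\ \le\ \text{drop if long}.\tag{17}$$

Write the height of center $v$ as $Z(v)=\kappa y(v)+e(v)$. Work upstream, choosing the short channel if $e(p(v))\ge0$ and the long one otherwise. The drop is determined at that moment, because it depends only on $a_0$ and on the choices in blocks $v$ and $p(v)$.

Each link changes $e$ by at most $e_0=M'+\kappa C_1$. By Eq. (17), the change is nonpositive when $e(p(v))\ge0$ and nonnegative otherwise. The bound $|e|\le e_0$ therefore propagates upstream to all sites with $a_0\ge2$. At sources we have $|e|\le2e_0$.

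To start the recursion, choose short channels and put $e=0$ wherever $a_0$ exceeds a cutoff. The resulting fields are homogeneous and uniformly bounded. Let the cutoff tend to infinity along a subsequence. The density of blocks above the cutoff tends to zero, so the limit has bounded $e$ and the exact slope at every channel site.

### C. Steepest descent

Since $e$ is bounded, there is a constant $G$ with two properties. Adjacent blocks have values of $Z$ differing by less than $G/2$, and channel heights are within $G/2$ of $Z$ in their own block. Give the hillslope sites the heights

$$Z+G\Delta\ \ \text{(interior)},\qquad Z+2GM\ \ \text{(rim, except corners)},\qquad Z+3GM\ \ \text{(corners)}.$$

We check that every receiver is a lowest neighbor.

- The neighbors of a channel site are its receiver, its channel donors and higher hillslope sites.
- An interior site with $\Delta\ge2$ has its lowest neighbors at distance $\Delta-1$.
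- For $\Delta=1$, the channel site farthest downstream is lowest. In the ambiguous case, the incoming channel with larger area has the smaller last step and hence the lower last site.
- A hillslope rim site other than a corner has a receiver of height at most $Z+GM$. Its neighbor in the adjacent block has height above $Z+2GM-G/2$. A channel neighbor, if present, is lower than its interior neighbor.
- The neighbors of a corner in other blocks are themselves corners, and they are higher than the rim of its own block.

All height differences between neighbors are bounded, and hillslope slopes are at least $G/2$. The blocks change areas, lengths and widths only by bounded factors, so Assumptions 1–5 are preserved. A uniform shift within a block restores homogeneity. This proves Eq. (3).

For equality in Eq. (2), use only short channels and interpolate the heights $y$ linearly along them. Assign hillslope heights as above, and let each hillslope site drain to a lowest neighbor. The same checks give a landscape satisfying Assumptions 1–5. This completes the proof of the principal result.

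## VIII. Concluding remarks

We have determined which exponents a homogeneous landscape obeying Assumptions 1–5 can have. The planform relations of Dodds and Rothman hold without any law of stream order. Relief adds one inequality, and within that bound $h$ and $d$ are independent. Table I collects the results.

| Law | Exponent | Assumptions used |
|---|---|---|
| Horton's law of areas | $R_a=R_n$, if both exist | homogeneity only |
| Distribution of areas | $\tau=2-h$ | 1 (and 3 for existence) |
| Distribution of lengths | $\gamma=1/h$ | 1 (and 3 for existence) |
| Langbein's law | $\beta=1+h$ | 1 |
| Basin area | $D=d/h$ | 1, 2 |
| Mean distance to the outlet | $\varphi=d$ | 1, 2 |
| Basin width | $H=d/h-1$ | 1, 2, 4 |
| Relief bound (sharp) | $h\le(1+\theta)d/(1+d)$ | 1–5 |

*Table I. Scaling relations and the assumptions from which they follow.*

The bound assigns a least concavity to each universality class listed in Ref. [6]. The exponents $(h,d)=(2/3,1)$ of Scheidegger's model require $\theta\ge1/3$. Those of random spanning trees, $(5/8,5/4)$, require $\theta\ge1/8$. As $\theta\to0$, the permitted region shrinks to the Euclidean point $h=1/2$, $d=1$. This limit is singular, since at $\theta=0$ any directed network can be drawn on a tilted plane.

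The field values $h=0.6$ and $d=1.1$ quoted in Ref. [1] require only $\theta\gtrsim0.15$. At observed concavities they lie well inside the permitted region, surrounded by a continuum of other exact steady states. The steady-state condition for channels therefore cannot by itself explain the observed exponents.

Several limits should be kept in mind. Hack's law is an assumption here. The erosion law is imposed on channels, while hillslopes are required only to have bounded slopes and to drain by steepest descent. The channel threshold $a_c$ depends on the exponents, and exact steady states on the boundary of the relief bound remain to be found. We have not determined the Horton ratios of the constructed networks. Finally, these landscapes are built by design, and which of them erosion reaches from disordered initial conditions is a separate question.
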